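\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Spivak Fibrations in $\A^1$-Homotopy Theory}
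\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $\A^1$-Poincar\'e complex over a perfect field has a
Spivak normal fibration, unique up to contractible choice. Asok and
Morel asked for this in their program for surgery on algebraic
varieties. The stable fiber homotopy type of the tangent bundle of a
smooth proper variety is shown to be an $\A^1$-homotopy invariant.

As an application, we construct $\A^1$-Poincar\'e complexes over
$\mathbb Q$ which become products of projective spaces over a real
quadratic field, but do not have the homotopy type of any smooth proper
variety.
\end{abstract}
\maketitle

\section{Introduction}

To decide whether a space has the homotopy type of a closed manifold,
one first checks that it satisfies Poincar\'e duality. The next step
rests on a theorem of Spivak \cite{Spivak}, \cite{Wall}: duality, which
is a condition on homology alone, already determines a stable spherical
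fibration over the space. For a manifold this fibration underlies the
normal bundle, whose fiber homotopy type Atiyah had shown to be a
homotopy invariant \cite{Atiyah}. So the first obstruction of surgery
theory is the obstruction to finding a vector bundle structure on the
Spivak fibration.

Asok and Morel \cite{AM} proposed to study smooth proper algebraic
varieties in the same way. Their {\it $\A^1$-surgery problem} asks which
$\A^1$-connected motivic spaces are equivalent to such a variety, and in
how many ways. Among the steps they list is to prove that
$\A^1$-Poincar\'e complexes have Spivak normal fibrations. Some of the
surrounding theory is available. Atiyah duality holds for smooth proper
varieties \cite{Hu}, \cite{Riou}, \cite{Ayoub}, \cite{CD}; motivic
spherical fibrations have classifying spaces \cite{Wendt}; and there is
a motivic $J$-homomorphism \cite{BH}. None of this produces a fibration
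over a space which is not already known to be a variety. Spivak's own
construction uses a regular neighborhood in euclidean space, and there
is no such thing for a motivic space.

In this paper we construct the fibration. Let $k$ be a perfect field. By
an {\it $\A^1$-Poincar\'e complex} we mean a connected, finitely
dominated motivic space $B$ over $k$ with a fundamental class whose cap
product is an isomorphism for all local coefficients. Its formal
dimension is a pair of integers $d$. A {\it Spivak structure} on $B$ is
a stable spherical fibration $\nu$, together with a map $c$ from the
sphere to the Thom spectrum of $\nu$ whose Hurewicz image is a
fundamental class. The definitions are in \S\ref{language}.

\begin{bigthm}[Existence]\label{existence}
Every $\A^1$-Poincar\'e complex has a Spivak structure $(\nu,c)$ such
that the Hurewicz image of $c$ is the given fundamental class.
\end{bigthm}

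\begin{rem}
Asok and Morel suggest that the notion of $\A^1$-Poincar\'e complex be
modeled on the duality satisfied by smooth projective varieties. The
precise definition used here is ours, and is the direct translation of
Wall's \cite{Wall}. It involves only (co)homology with coefficients in
Eilenberg--Mac\,Lane spectra, and presupposes no bundle. Local
coefficients are needed from the start, since a smooth proper
$\A^1$-connected variety of positive dimension is never $\A^1$-simply
connected \cite{AM}.
\end{rem}

\begin{bigthm}[Uniqueness]\label{uniqueness}
The space of Spivak structures on an $\A^1$-Poincar\'e complex $B$ is
contractible. If $(\nu,c)$ is one of them, then for every fibered
motivic spectrum $E$ over $B$, cap product with $c$ is an equivalence
from the cohomology of $E$ to the homology of $\nu\otimes E$. In
particular, the Thom spectrum of $\nu$ is the Spanier--Whitehead dual of
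$B_+$.
\end{bigthm}

The next result identifies the Spivak fibration of a variety. Its second
part is the algebraic form of Atiyah's invariance theorem, and needs no
connectivity hypothesis.

\begin{bigthm}[Varieties]\label{varieties}
Let $X$ be a smooth proper $k$-variety of dimension $n$.
\begin{enumerate}
\item If $X$ is $\A^1$-connected, then its $\A^1$-homotopy type is an
$\A^1$-Poincar\'e complex of formal dimension $(n,n)$, with Spivak
fibration $\Th(-T_X)$.
\item If $f$ is an isomorphism in the $\A^1$-homotopy category from $X$
to a smooth proper variety $X'$, then $T_X$ and the class
$f^*T_{X'}\in K_0(X)$ have equivalent Thom spectra in $\SH(X)$.
\end{enumerate}
\end{bigthm}

Consequently, if $B$ is equivalent to a smooth proper variety, then its
Spivak fibration is {\it reducible}: it comes from a virtual vector
bundle. This obstruction can be non-zero, even when the motive and the
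topological realizations of $B$ are those of a variety.

\begin{bigthm}[Examples]\label{examples}
Let $k$ have characteristic zero, let $a\in k^\times$ be a sum of two
squares which is not a square, and let $n\ge 2$. Put
$V=\PP^1\times\PP^1\times\PP^{n-2}$. There is an $\A^1$-Poincar\'e
complex $B_a$ of formal dimension $(n,n)$ such that
\begin{enumerate}
\item $B_a$ has the same motive as $V$, and becomes equivalent to $V$
over $k(\sqrt a)$;
\item the Spivak fibration of $B_a$ is not reducible, so $B_a$ is not
equivalent to a smooth proper $k$-variety.
\end{enumerate}
Different square classes $a$ give inequivalent complexes.
\end{bigthm}

Over $\mathbb Q$ this gives infinitely many examples for each $n\ge2$,
all having the real and complex realizations of $V$. We say nothing here
about the remaining part of the surgery problem, which is to decide when
a complex with reducible Spivak fibration is a variety.

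\begin{rem}
The fibration of Theorem \ref{existence} is a dualizing spectrum. For
topological spaces, this description of the Spivak fibration is due to
Klein \cite{Klein1} and, independently, Dwyer. The norm map appears in
\cite{Klein1}, and the fibered form of the dualizing spectrum in
\cite[\S5]{Klein2}. Cnossen \cite{Cnossen} and Hilman, Kirstein and
Kremer \cite{HKK} have defined these objects in any $\infty$-topos. In
\cite{HKK} a Poincar\'e object is {\it defined} by the conditions that
the norm is an equivalence and the dualizing spectrum is invertible. Our
task is to deduce these conditions from homological duality, and to
relate the result to algebraic geometry. The uniqueness argument is the
usual one by a universal property (cf.\ \cite{Land}, \cite{HKK}). Like
the classical non-reducible Poincar\'e complexes (cf.\ \cite{GS}), our
examples are built from a spherical fibration over a sphere.
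\end{rem}

\begin{out}
Definitions and conventions are collected in \S\ref{language}. The
dualizing spectrum of a motivic space is introduced in
\S\ref{dualizing}. Theorems \ref{existence} and \ref{uniqueness} are
proved in \S\ref{proofAB}, Theorem \ref{varieties} in \S\ref{proofC},
and Theorem \ref{examples} in \S\ref{proofD}. The appendix,
\S\ref{appendix}, verifies the formal properties of fibered motivic
spectra.
\end{out}

\section{Language}\label{language}

We work with $\infty$-categories, so all limits and colimits are
homotopy limits and colimits. The field $k$ is perfect throughout.

\subsection*{Motivic spaces}
A {\it sheaf} is a Nisnevich sheaf of spaces on the category $\Sm_k$ of
smooth $k$-schemes of finite type. Sheaves form an $\infty$-topos
$\Shv$. A {\it motivic space} is an $\A^1$-invariant sheaf. We write
$\lambda\colon Y\to LY$ for the universal map from a sheaf to a motivic
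space. The functor $L$ preserves finite products and connected sheaves
\cite{MV}. The maps which it inverts are the {\it $\A^1$-equivalences}.

A motivic space is {\it finitely dominated} if it lies in the closure of
the spaces $LU$, $U\in\Sm_k$, under finite colimits and retracts. A
connected sheaf $B$ has a $k$-point $x\colon *\to B$, and $x$ is an
effective epimorphism. The letter $p$ always denotes the map from a
sheaf to the point.

\subsection*{Spectra}
Let $\SH=\SH(k)$ be the stable motivic category, with product $\otimes$,
unit $\one$ and function spectra $\Hom$. For $d=(i,j)$ put
$S^d=S^i\otimes\Gm^{\wedge j}$. Thus $\Sigma^\infty\PP^1=S^{(1,1)}$. The
objects
\begin{equation}\label{generators}
\Sigma^\infty U_+\otimes S^{(0,j)},\qquad U\in\Sm_k,\quad j\in\mathbb Z,
\end{equation}
are compact generators of $\SH$, and are closed under $\otimes$. Under
colimits and extensions they generate the connective part $\SH_{\ge0}$
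of the {\it homotopy $t$-structure}. Its heart is the category of
homotopy modules, and $\pi_m$ will denote homotopy objects in the heart.
We need the following results of Morel (see \cite{Morel1},
\cite{Morel2} and \cite[\S2]{Hoyois}).
\begin{itemize}
\item[(M1)] The intersection of the $\SH_{\ge m}$ is zero. Moreover
$[\one,T]=0$ for $T\in\SH_{\ge1}$, and $[\one,\one]=\GW(k)$.
\item[(M2)] If $T$ is compact, there is an $r$ such that $\Hom(T,-)$
carries $\SH_{\ge0}$ into $\SH_{\ge-r}$.
\end{itemize}
For (M2) it suffices to take $T=\Sigma^\infty U_+$. Then $r=\dim U$
works, because connectivity can be tested on finitely generated fields
$K/k$, and $U_K$ has Nisnevich cohomological dimension at most $\dim U$.

Let $H=\tau_{\le0}\one$. This commutative ring spectrum represents
cohomology with coefficients in Milnor--Witt $K$-theory, and takes the
place of the integers. Since the fiber of $\one\to H$ lies in
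$\SH_{\ge1}$, there is a Hurewicz isomorphism
\begin{equation}\label{hurewicz}
\pi_mT\;\cong\;\pi_m(T\otimes H)\qquad\text{for }T\in\SH_{\ge m}.
\end{equation}

\subsection*{Fibered spectra}
The category of {\it fibered spectra} over a sheaf $Y$ is the tensor
product of presentable categories
$$
\Sp(Y)\;:=\;\Shv_{/Y}\otimes_{\Shv}\SH .
$$
It is stable and symmetric monoidal, and $\Sp(*)=\SH$. A map
$f\colon Y\to Z$ induces a symmetric monoidal functor
$f^*\colon\Sp(Z)\to\Sp(Y)$. An object of the form $p^*T$ is {\it
constant}, and we abbreviate $E\otimes p^*T$ to $E\otimes T$. An object
is {\it locally constant} if it becomes constant on each member of some
covering of $Y$.

\begin{prop}\label{formal}
\begin{enumerate}
\item The functor $f^*$ has a left adjoint $f_\sharp$ and a right
adjoint $f_*$. Both commute with arbitrary base change, and
$f_\sharp(E\otimes f^*E')\simeq f_\sharp E\otimes E'$.
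\item The functor $Y\mapsto\Sp(Y)$ takes colimits of sheaves to limits
of categories.
\item For $X\in\Sm_k$ there is a fully faithful symmetric monoidal
functor $\SH(X)\to\Sp(X)$, natural in $X$. It has a right adjoint which
preserves colimits, and its image contains the locally constant objects.
\item Let $B$ be a motivic space. The functor $\Shv_{/B}\to\Sp(B)$
sending $g\colon Y\to B$ to $g_\sharp\one$ preserves colimits and
inverts $\A^1$-equivalences.
\end{enumerate}
\end{prop}

The proof is in \S\ref{appendix}. We call $p_\sharp E$ the {\it
homology} and $p_*E$ the {\it cohomology} of $E$. By (3), these agree on
$\SH(X)$ with the usual functors. By (4) we have
$\lambda_\sharp\one\simeq\one$, so $\lambda_\sharp\lambda^*E\simeq E$.
Hence $\lambda^*$ is fully faithful, and
\begin{equation}\label{invariance}
p_\sharp\lambda^*E\simeq p_\sharp E,\qquad
p_*\lambda^*E\simeq p_*E\qquad\text{for }E\in\Sp(LY).
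\end{equation}

A {\it spherical fibration} of dimension $d$ is a fibered spectrum which
is locally equivalent to $p^*S^d$. It is invertible, by (2). Its
homology is its {\it Thom spectrum}. The $J$-homomorphism
\cite[\S16.2]{BH} is a map from the algebraic $K$-theory sheaf
$\mathbf K$ to the sheaf of invertible objects of $\SH(-)$. By (2) and
(3), it assigns to a map $\xi\colon Y\to\mathbf K$ of rank $r$ a
spherical fibration $\Th(\xi)$ of dimension $(r,r)$. Such a fibration is
called {\it reducible}. Since $\mathbf K$ is a motivic space, $\xi$
factors through $LY$, so $\Th(\xi)$ is defined over $LY$.

\subsection*{Cap products}
The counit $p^*p_*E\to E$ gives an {\it assembly map}
$$
\alpha_{E,T}\colon p_*E\otimes T\to p_*(E\otimes T).
$$
The corresponding map for homology is an equivalence, by
\ref{formal}(1). A natural transformation between homology and
cohomology functors will be called {\it linear} if it commutes with
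these maps up to homotopy. For example, a map $c\colon S\to p_\sharp N$
in $\SH$ defines the linear transformation
$$
\cap\,c\colon\; S\otimes p_*E\;\to\;p_\sharp N\otimes p_*E\;\simeq\;
p_\sharp(N\otimes p^*p_*E)\;\to\;p_\sharp(N\otimes E).
$$

\subsection*{Local coefficients}
Let $B$ be a connected motivic space with a $k$-point $x$. The {\it
fiber} functor $x^*$ preserves colimits, and it is conservative by
\ref{formal}(2). Therefore the objects $x_\sharp T$, with $T$ as in
\eqref{generators}, are compact generators of $\Sp(B)$. Give $\Sp(B)$
the $t$-structure whose connective part they generate. Base change gives
$$
x^*x_\sharp T\;\simeq\;\Sigma^\infty(\Omega B)_+\otimes T,
$$
so $x^*$ is right $t$-exact. It is left $t$-exact by adjunction. Thus an
object is connective, or lies in the heart, exactly when its fiber does.
The functor $p_\sharp$ is right $t$-exact, since
$p_\sharp x_\sharp=\id$.

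A {\it coefficient system} on $B$ is an object of the heart. The
constant spectrum $H$ is the truncation of the unit of $\Sp(B)$. So the
$H$-modules in $\Sp(B)$ inherit a $t$-structure, and its heart again
consists of the coefficient systems. An {\it orientation system} is a
coefficient system $\cL$ with $x^*\cL\cong H$. It is an invertible
$H$-module by \ref{formal}(2), and $\cL\otimes_H-$ is $t$-exact.

\subsection*{Poincar\'e complexes}
\begin{defn}\label{poincare}
An {\it $\A^1$-Poincar\'e complex} of formal dimension $d$ is a
connected, finitely dominated motivic space $B$ with an orientation
system $\cL$ and a {\it fundamental class}
$[B]\colon S^d\to p_\sharp\cL$, such that
\begin{equation}\label{cap}
\cap[B]\colon\;S^d\otimes p_*M\;\to\;p_\sharp(\cL\otimes_HM)
\end{equation}
is an equivalence for every coefficient system $M$.
\end{defn}

For example, if $B=LX$ and $M$ is constant, the homotopy groups of
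$p_*M$ are the groups $H^i_{\rm Nis}(X;M_j)$. These include the Chow and
Chow--Witt groups of $X$.

Let $\nu$ be a spherical fibration of dimension $-d$ over $B$, and let
$c\colon\one\to p_\sharp\nu$. Then $\cL_\nu=\nu\otimes S^d\otimes H$ is
an orientation system. The class $S^d\to p_\sharp\cL_\nu$ obtained from
$c$ and the unit of $H$ is the {\it Hurewicz image} of $c$.

\begin{defn}\label{spivak}
The pair $(\nu,c)$ is a {\it Spivak structure} if the Hurewicz image of
$c$ is a fundamental class. Equivalently,
$\cap\,c\colon p_*M\to p_\sharp(\nu\otimes M)$ is an equivalence for
every coefficient system $M$.
\end{defn}

\section{The dualizing spectrum of a motivic space}\label{dualizing}

Let $f\colon Y\to Z$ be a map of sheaves. Let
$\Delta\colon Y\to Y\times_ZY$ be the diagonal, and let $q_1,q_2$ be the
projections.

\begin{defn}
The {\it dualizing spectrum} of $f$ is
$$
D_f\;:=\;q_{1*}\Delta_\sharp\one\;\in\;\Sp(Y).
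$$
When $Z$ is a point we write $D_Y$.
\end{defn}

The counit $\epsilon\colon q_1^*D_f\to\Delta_\sharp\one$ induces a map
\begin{equation}\label{kappa}
f^*f_\sharp(D_f\otimes E)\simeq q_{2\sharp}(q_1^*D_f\otimes q_1^*E)
\to q_{2\sharp}(\Delta_\sharp\one\otimes q_1^*E)\simeq E .
\end{equation}
Its adjoint is the {\it norm}
$$
N_f\colon f_\sharp(D_f\otimes E)\to f_*E .
$$
Each step of \eqref{kappa} commutes with tensoring by a constant
spectrum, so the norm is linear. By \ref{formal}(1), both $D_f$ and
$N_f$ commute with base change in $Z$.

In the next three lemmas, $B$ is a connected, finitely dominated motivic
space with a $k$-point $x$.

\begin{lem}\label{finite}
The functor $p_*\colon\Sp(B)\to\SH$ preserves colimits, and carries
$\Sp(B)_{\ge0}$ into $\SH_{\ge-r}$ for some $r$.
\end{lem}

\begin{proof}
We first show that $\one\in\Sp(B)$ is compact. For $U\in\Sm_k$ the unit
of $\SH(U)$ is compact, so by \ref{formal}(3) the unit of $\Sp(U)$ is
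compact. Hence $g_\sharp\one$ is compact for every $g\colon U\to B$.
Consider the class of motivic spaces $Y$ such that $g_\sharp\one$ is
compact for every $g\colon Y\to B$. By \ref{formal}(4) it contains each
$LU$, and it is closed under finite colimits and retracts. So it
contains $B$, and we may take $g=\id$.

It follows that $\one$ lies in the thick subcategory generated by the
objects $x_\sharp T$ with $T$ compact. The objects $N$ for which the
functor $p_*\Hom(N,-)$ has the two stated properties form a thick
subcategory. It contains $x_\sharp T$, by (M2) and the equivalence
$p_*\Hom(x_\sharp T,E)\simeq\Hom(T,x^*E)$. Therefore it contains $\one$.
\end{proof}

\begin{lem}\label{norm}
The fiber $x^*D_B$ is equivalent to $p_*x_\sharp\one$. If the assembly
map $\alpha_{x_\sharp\one,T}$ is an equivalence for every $T$ in
\eqref{generators}, then the norm $p_\sharp(D_B\otimes E)\to p_*E$ is an
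equivalence for all $E$.
\end{lem}

\begin{proof}
Let $i=x\times\id\colon B\to B\times B$. Base change gives
$i^*\Delta_\sharp\one\simeq x_\sharp\one$ and
$x^*q_{1*}\simeq p_*i^*$. This proves the first assertion. It also
identifies $i^*\epsilon$ with the counit
$p^*p_*x_\sharp\one\to x_\sharp\one$.

Take $E=x_\sharp T$. Then $q_1^*E\simeq i_\sharp p^*T$. Since
$q_2i=\id$, the projection formula gives
$$
q_{2\sharp}(N\otimes q_1^*E)\;\simeq\;i^*N\otimes T,
$$
naturally in $N\in\Sp(B\times B)$. So \eqref{kappa} becomes
$i^*\epsilon\otimes T$, whose adjoint is $\alpha_{x_\sharp\one,T}$. Thus
the norm is an equivalence on a set of generators. Its source and target
preserve colimits, by \ref{finite}.
\end{proof}

The following lemma is how we pass from coefficient systems to fibered
spectra.

\begin{lem}\label{postnikov}
Let $\Phi$ be an exact functor to $\SH$, defined on $\Sp(B)$ or on the
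$H$-modules in $\Sp(B)$. Suppose that $\Phi$ vanishes on coefficient
systems, and carries connective objects into $\SH_{\ge-r}$ for some $r$.
Then $\Phi(E)=0$ whenever $E$ is bounded below.
\end{lem}

\begin{proof}
The truncation $\tau_{<m}E$ is a finite extension of shifted coefficient
systems, so $\Phi$ vanishes on it. Hence
$\Phi(E)\simeq\Phi(\tau_{\ge m}E)$ lies in $\SH_{\ge m-r}$ for every
$m$. Now apply (M1).
\end{proof}

Finally, we record two formal properties of duality. Let $Y$ be any
sheaf, and let $\mathcal D$ be either $\Sp(Y)$ or its full subcategory
of locally constant objects. By a {\it pair} we mean an object
$E\in\mathcal D$ together with a map $\one\to p_\sharp E$.

\begin{lem}\label{initial}
Let $\nu$ be a spherical fibration over $Y$.
\begin{enumerate}
\item If there is a linear equivalence
$N\colon p_\sharp(\nu\otimes-)\to p_*$ of functors on $\mathcal D$, then
there is a map $c\colon\one\to p_\sharp\nu$ such that $\cap\,c$ is an
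equivalence on $\mathcal D$.
\item If $\cap\,c$ is an equivalence on $\mathcal D$, then $(\nu,c)$ is
an initial object in the category of pairs.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Let $c$ correspond under $N$ to the unit $\one\to p_*\one$. By
linearity, the composite
$$
T\xrightarrow{\,c\otimes T\,}p_\sharp(\nu\otimes p^*T)
\xrightarrow{\,N\,}p_*p^*T
$$
is the unit of the adjunction, for every $T$. Take $T=p_*E$, and use the
naturality of $N$ for the counit $p^*p_*E\to E$. This identifies
$N\circ(\cap\,c)$ with the composite $p_*E\to p_*p^*p_*E\to p_*E$, which
is the identity.

(2). The equivalence
$$
\map(\nu,E)\simeq\map(\one,p_*(\nu^{-1}\otimes E))
\xrightarrow{\,\cap c\,}\map(\one,p_\sharp E)
$$
sends $\phi$ to $p_\sharp(\phi)\circ c$. Its fibers are the spaces of
maps of pairs out of $(\nu,c)$, and these are therefore contractible.
\end{proof}

\section{Proof of Theorems \ref{existence} and \ref{uniqueness}}
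\label{proofAB}

Let $(B,\cL,[B])$ be an $\A^1$-Poincar\'e complex of formal dimension
$d$, and choose a $k$-point $x$.

\begin{prop}\label{main}
The norm $p_\sharp(D_B\otimes E)\to p_*E$ is an equivalence for all $E$,
and $D_B$ is a spherical fibration of dimension $-d$.
\end{prop}

\begin{proof}
The map \eqref{cap} is defined for every $H$-module $M$ in $\Sp(B)$. Its
cofiber is an exact functor of $M$ which vanishes on coefficient
systems. By \ref{finite} and the right $t$-exactness of $p_\sharp$, this
functor lowers connectivity by a bounded amount. So by \ref{postnikov},
\begin{equation}\label{modules}
\cap[B]\text{ is an equivalence for every bounded below $H$-module.}
\end{equation}

Next we consider the assembly map. (In topology, it is an equivalence by
finite domination alone. That argument needs the generators
\eqref{generators} to be dualizable. We use duality on $B$ instead, so
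that no resolution of singularities is required.) Fix a connective
spectrum $T$. If $M$ is a coefficient system, then $M$ and $M\otimes T$
are both connective $H$-modules. Since cap product is linear,
\eqref{modules} identifies $S^d\otimes\alpha_{M,T}$ with the equivalence
$$
p_\sharp(\cL\otimes_HM)\otimes T\;\simeq\;
p_\sharp(\cL\otimes_HM\otimes T).
$$
Now apply \ref{postnikov} to the cofiber of $\alpha_{E,T}$, regarded as
a functor of $E\in\Sp(B)$. The connectivity hypothesis again holds by
\ref{finite}. We find that $\alpha_{E,T}$ is an equivalence whenever $E$
and $T$ are connective. By \ref{norm}, the norm is an equivalence.

It remains to show that
$$
Q\;:=\;S^d\otimes x^*D_B\;\simeq\;S^d\otimes p_*x_\sharp\one
$$
is equivalent to $\one$. By \ref{finite}, $Q$ is bounded below. Using
the assembly map, then \eqref{modules}, and then the projection formula,
we get
$$
Q\otimes H\;\simeq\;S^d\otimes p_*(x_\sharp\one\otimes H)
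\;\simeq\;p_\sharp(\cL\otimes x_\sharp\one)\;\simeq\;x^*\cL\;\simeq\;H .
$$
By \eqref{hurewicz}, $Q$ is connective and $\pi_0Q\cong H$. By (M1), the
composite $\one\to H\cong\pi_0Q$ lifts to a map $g\colon\one\to Q$,
which is an isomorphism on $\pi_0$. Then $g\otimes H$ is an isomorphism
on $\pi_0$ between objects of the heart, so it is an equivalence. The
cofiber $C$ of $g$ is therefore connective with $C\otimes H=0$. By
\eqref{hurewicz} and induction, $C$ lies in every $\SH_{\ge m}$. Hence
$C=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\nu=D_B$. By \ref{main} and \ref{initial}(1), there is a map $c$
such that $\cap\,c$ is an equivalence on $\Sp(B)$. So $(\nu,c)$ is a
Spivak structure.

To compare fundamental classes, apply \eqref{cap} to the coefficient
system $\cL^{-1}\otimes_HM$, and take homotopy classes of maps from
$S^d$. This gives a bijection
$$
\hom(\cL,M)\;\cong\;[S^d,p_\sharp M],\qquad
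\phi\mapsto p_\sharp(\phi)\circ[B].
$$
The same holds for $\cL_\nu$ and the Hurewicz image of $c$. By the
Yoneda lemma there is a unique isomorphism $\cL_\nu\cong\cL$ carrying
this Hurewicz image to $[B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Let $(\nu,c)$ be any Spivak structure. By \ref{finite} and
\ref{postnikov}, the cofiber of
$\cap\,c\colon p_*E\to p_\sharp(\nu\otimes E)$ vanishes when $E$ is
bounded below. It preserves colimits in $E$, so it always vanishes. For
$E=\one$ this says that
$p_\sharp\nu\simeq\Hom(\Sigma^\infty B_+,\one)$.

By \ref{initial}(2), every Spivak structure is an initial object in the
category of pairs. There is at least one, so they form a contractible
space.
\end{proof}

In characteristic zero, the dualizing spectrum also recognizes
Poincar\'e complexes, as it does for topological spaces \cite{Klein1}.

\begin{cor}
Let $k$ have characteristic zero.
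\begin{enumerate}
\item A connected, finitely dominated motivic space $B$ is an
$\A^1$-Poincar\'e complex of formal dimension $d$ if and only if
$x^*D_B\simeq S^{-d}$.
\item Let $F\to Y\to B$ be a fiber sequence of connected, finitely
dominated motivic spaces. If two of them are $\A^1$-Poincar\'e
complexes, so is the third, and $d_Y=d_F+d_B$.
\end{enumerate}
\end{cor}

\begin{proof}
In characteristic zero the objects \eqref{generators} are dualizable
\cite{Riou}, and $\alpha_{E,T}$ is always an equivalence for dualizable
$T$. By \ref{norm}, the norm is then an equivalence for every connected,
finitely dominated motivic space. So (1) follows from \ref{initial}(1)
and \ref{main}.

For (2), let $f\colon Y\to B$ be the projection. The norm $N_f$ is an
equivalence, since its fiber at the base point is the norm of $F$.
Therefore $p_*E\simeq p_\sharp(f^*D_B\otimes D_f\otimes E)$ for
$E\in\Sp(Y)$. Take $E=y_\sharp\one$, where $y$ is a $k$-point of $F$.
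This shows that the fiber of $D_Y$ is the product of the fibers of $D_B$
and $D_F$. Now use (1).
\end{proof}

\section{Proof of Theorem \ref{varieties}}\label{proofC}

We use Atiyah duality in the following form.

\begin{thm}[\cite{Ayoub}, {\cite[\S2.4]{CD}}]\label{atiyah}
If $X$ is smooth and proper over $k$, there is a linear equivalence
$p_\sharp(\Th(-T_X)\otimes E)\simeq p_*E$ of functors $\SH(X)\to\SH$.
\end{thm}

Linearity holds because the equivalence is the composite of an exchange
map and the purity equivalence for the diagonal, each of which commutes
with the action of $\SH$.

Let $\nu_X\in\Sp(LX)$ be the spherical fibration defined by the virtual
bundle $-T_X$, so that $\lambda^*\nu_X=\Th(-T_X)$. If $E\in\Sp(LX)$ is
locally constant, then $\lambda^*E$ lies in $\SH(X)$ by \ref{formal}(3).
Combining \ref{atiyah} with \eqref{invariance}, we obtain a linear
equivalence
$$
p_\sharp(\nu_X\otimes E)\;\simeq\;
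p_\sharp(\Th(-T_X)\otimes\lambda^*E)\;\simeq\;
p_*\lambda^*E\;\simeq\;p_*E
$$
on locally constant objects. By \ref{initial}, there is a map
$c_X\colon\one\to p_\sharp\nu_X$ such that $\cap\,c_X$ is an equivalence
on these objects, and $(\nu_X,c_X)$ is initial among locally constant
pairs over $LX$.

The space $LX$ is finitely dominated. If it is connected, then every
fibered spectrum over it is locally constant, because a $k$-point is a
covering. So the Hurewicz image of $c_X$ is a fundamental class, and
$(\nu_X,c_X)$ is a Spivak structure. This proves (1).

For (2), an equivalence $f\colon LX\to LX'$ identifies the two
categories of locally constant pairs. It therefore identifies their
initial objects, so $\nu_X\simeq f^*\nu_{X'}$. Restricting to $X$ and
taking inverses gives $\Th(T_X)\simeq\Th(f^*T_{X'})$ in $\Sp(X)$. By
\ref{formal}(3), this equivalence holds in $\SH(X)$. \qed

\section{Proof of Theorem \ref{examples}}\label{proofD}

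In this section $k$ has characteristic zero. Let $F=L\PP^1$, based at
$\infty$, and let $t$ be the coordinate on $\Gm$. For a unit $b$, let
$\mu_b$ be the based self-map $z\mapsto z/b$ of $\PP^1$. We need two
known results.

\begin{thm}[{\cite[chs.\ 6--7]{Morel2}}, \cite{Cazanave}]\label{degree}
For a field $K\supset k$, the group of based homotopy classes of
self-maps of $\PP^1_K$ is, naturally in $K$,
$$
[\PP^1,\PP^1]_K\;\cong\;\GW(K)\times_{K^\times/K^{\times2}}K^\times .
$$
The first coordinate is the stable degree, and $\mu_b$ corresponds to
$(\langle b\rangle,b)$. The restriction map
$[(\Gm)_+\wedge\PP^1,\PP^1]_k\to[\PP^1,\PP^1]_{k(t)}$ is injective.
\end{thm}

The last statement follows from two facts. The sheaf of based homotopy
classes is the contraction of $\pi_1F$, and so is unramified. Also,
$\Gm$ has no higher cohomology with strictly $\A^1$-invariant
coefficients, so a family parametrized by $\Gm$ is determined by the
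section of this sheaf which it defines.

\begin{lem}[cf.\ \cite{Wendt}]\label{descend}
Every spherical fibration over a sheaf $Y$ is pulled back from a
spherical fibration over $LY$.
\end{lem}

\begin{proof}
Spherical fibrations of a fixed dimension are classified by the
connected sheaf $B\mathrm{Aut}(\one)$. By \ref{formal}(3), the
automorphisms may be computed in $\SH(-)$. So the fundamental sheaf is
the sheaf of units $\underline{\GW}^\times$, which is strictly
$\A^1$-invariant \cite{Bachmann}. The higher homotopy sheaves are stable
homotopy sheaves of $\one$, and these are strictly $\A^1$-invariant too.
A connected sheaf with these properties is a motivic space
\cite[\S6.1]{Morel2}.
\end{proof}

\subsection*{The construction}
Define a family of based self-maps of $F$, parametrized by $\Gm$, by
$$
u\;:=\;\mu_{ta}-\mu_t-\mu_a+2\,\id\;\in\;[(\Gm)_+\wedge\PP^1,\PP^1]_k .
$$
Over $k(t)$ it corresponds to $(1+\gamma,1)$, where
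$$
\gamma=(\langle t\rangle-1)(\langle a\rangle-1).
$$
The element $\gamma$ vanishes once $a$ is a square. So by \ref{degree},
$u$ becomes homotopic to the identity over $k(\sqrt a)$.

\begin{lem}
The family $u$ is a self-equivalence of $\Gm\times F$ over $\Gm$.
\end{lem}

\begin{proof}
Since $a$ is a sum of two squares,
$\langle a,a\rangle\cong\langle1,1\rangle$. Hence $2\gamma=0$. Also
$\gamma^2=4\gamma$. So the stable degree of $u\circ u$ over $k(t)$ is
$(1+\gamma)^2=1$. The second coordinate of $u\circ u$ is an element of
$k(t)^\times$ which becomes $1$ in $k(\sqrt a)(t)$, so it equals $1$. By
\ref{degree}, $u\circ u$ is homotopic to the identity.
\end{proof}

Glue two copies of $\A^1\times F$ along $\Gm\times F$ by means of $u$.
The result is a sheaf $Y_1$ with a map to $\PP^1$, and the base point of
$F$ gives a section. Put
$$
Z=\PP^1\times\PP^{n-2},\qquad Y=Y_1\times\PP^{n-2},\qquad B_a=LY .
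$$
Let $f\colon Y\to Z$ be the projection and $s\colon Z\to Y$ the section.
The variety $Z$ is covered by charts $U\cong\A^{n-1}$ over which
$(Y,s)$ is the product $U\times F$ with its base point section.

The space $LY_1$ is the localization of a pushout
$F\leftarrow\Gm\times F\to F$. It is therefore connected and finitely
dominated, and so is $B_a$.

The section splits $f_\sharp\one$ as $\one\oplus W$. Here $W$ is the
spherical fibration of dimension $(1,1)$ which is glued from constant
ones by the stabilization of $u$. The degree $1+\gamma$ has rank one, so
$W$ becomes constant after tensoring with the motivic cohomology
spectrum. Since $\Sigma^\infty(B_a)_+\simeq p_\sharp(\one\oplus W)$, the
motive of $B_a$ is that of $Z\times\PP^1\cong V$. Over $k(\sqrt a)$ the
gluing map is trivial, so $B_a$ itself becomes equivalent to $V$. This
proves (1).

\subsection*{The Spivak fibration}
By Theorem \ref{varieties}, $F$ is an $\A^1$-Poincar\'e complex. By
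\ref{main}, its norm is an equivalence and $D_F$ is a spherical
fibration of dimension $(-1,-1)$. Over each chart, $D_f$ is pulled back
from $D_F$. Hence
$$
f^*\Th(-T_Z)\otimes D_f
$$
is a spherical fibration over $Y$ of dimension $(-n,-n)$. By
\ref{descend} it is $\lambda^*\nu$ for a spherical fibration $\nu$ over
$B_a$.

\begin{lem}
The space $B_a$ is an $\A^1$-Poincar\'e complex with Spivak fibration
$\nu$.
\end{lem}

\begin{proof}
Let $E\in\Sp(B_a)$ and put $E'=\lambda^*E$. For each chart $U$, the map
$U\times F\to B_a$ factors through $F$, because $B_a$ is
$\A^1$-invariant. So over $U$ the spectrum $E'$ is pulled back from $F$.
By base change, $f_*E'$ is locally constant, and the norm
$f_\sharp(D_f\otimes E')\to f_*E'$ is an equivalence. Applying
\ref{atiyah} to $Z$ and using \eqref{invariance}, we get linear
equivalences
$$
p_*E\;\simeq\;p_*f_*E'\;\simeq\;
p_\sharp\bigl(\Th(-T_Z)\otimes f_\sharp(D_f\otimes E')\bigr)
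\;\simeq\;p_\sharp(\nu\otimes E).
$$
The result now follows from \ref{initial}(1).
\end{proof}

\begin{lem}\label{section}
There is an equivalence $s^*D_f\simeq W^{-1}$.
\end{lem}

\begin{proof}
We have $f_*\one\simeq\Hom(f_\sharp\one,\one)\simeq\one\oplus W^{-1}$.
Consider the composite
$$
s^*D_f\simeq f_\sharp s_\sharp s^*D_f\to f_\sharp D_f
\simeq f_*\one\to W^{-1}.
$$
Over each chart it is pulled back from the corresponding composite for
$F$ and its base point $x$, namely
$$
x^*D_F\to p_\sharp D_F\simeq\one\oplus S^{(-1,-1)}\to S^{(-1,-1)} .
$$
It suffices to show that this is an equivalence.

The counit $x_\sharp x^*D_F\to D_F$ has a section after applying $x^*$,
so its fiber lies in $\Sp(F)_{\ge-1}$. Since $p_\sharp$ is right
$t$-exact, $x^*D_F\to p_\sharp D_F$ is an epimorphism on $\pi_{-1}$. So
the composite is a self-map of $S^{(-1,-1)}$ which is an epimorphism on
$\pi_{-1}$. By (M1), its degree is an element of $\GW(k)$ which acts
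surjectively on $[\one,H]=\GW(k)$. Thus the degree is a unit.
\end{proof}

\subsection*{Non-reducibility}
Suppose that $\nu$ is reducible. By \ref{section},
$s^*\lambda^*\nu\simeq\Th(-T_Z)\otimes W^{-1}$, so $W$ is reducible.
Restrict $W$ to $\PP^1\times\{*\}\subset Z$. Every class in $K_0(\PP^1)$
has the form $[\mathcal O(m)]+r$, and comparing the connectivity of
fibers forces $r=0$. So the restriction of $W$ is $\Th(\mathcal O(m))$
for some $m$.

Both fibrations are trivialized over the two standard affine lines. The
transition functions have degrees $1+\gamma$ and $\langle t\rangle^m$
respectively. An automorphism of the constant sphere over $\A^1$ has its
degree in $\GW(k)^\times$. Hence there is an $e\in\GW(k)^\times$ with
$$
(2-\langle a\rangle)+\langle t\rangle(\langle a\rangle-1)
\;=\;1+\gamma\;=\;e\,\langle t\rangle^m\qquad\text{in }\GW(k(t)).
$$
Apply the two residue homomorphisms at $t=0$, which take values in the
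Witt ring of $k$. If $m$ is odd, we find that $2-\langle a\rangle$
vanishes in the Witt ring. This is impossible, as it has odd rank. If
$m$ is even, we find that $\langle a\rangle-1$ vanishes there, so $a$ is
a square. This contradiction shows that $\nu$ is not reducible.

If $B_a$ were equivalent to $LX$ for a smooth proper variety $X$, then
$\nu$ and $\nu_X$ would both underlie initial pairs, by
\S\S\ref{proofAB}--\ref{proofC}. So $\nu$ would be reducible. This
proves (2).

Finally, let $a$ and $b$ be as in the theorem, in different square
classes. Then $a$ is still a non-square in $k(\sqrt b)$, and the
construction commutes with this extension. Over $k(\sqrt b)$ the space
$B_b$ is equivalent to a smooth proper variety by (1), whereas $B_a$ is
not, by (2). So $B_a$ and $B_b$ are inequivalent. \qed

\section{Appendix: fibered motivic spectra}\label{appendix}

Here we prove Proposition \ref{formal}. Parts (1) and (2) hold for any
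presentable commutative algebra over an $\infty$-topos (see \cite{MW},
\cite{Cnossen}), and we include the argument for completeness.

\subsection*{Adjoints and descent}
For $f\colon Y\to Z$, the pullback functor $\Shv_{/Z}\to\Shv_{/Y}$
preserves colimits and products. Its left adjoint is composition with
$f$. This adjoint is $\Shv_{/Z}$-linear and commutes with base change.
The adjunction is thus an adjunction of presentable $\Shv$-modules, and
all of these properties survive tensoring with $\SH$. The functor $f^*$
on fibered spectra preserves colimits, so it has a right adjoint $f_*$.
Base change for right adjoints follows from base change for left
adjoints, applied to the transposed square. This proves (1).

If $Y$ is the colimit of a diagram $Y_\beta$, then $\Shv_{/Y}$ is the
limit of the categories $\Shv_{/Y_\beta}$ along the pullback functors.
Equivalently, it is their colimit, as presentable $\Shv$-modules, along
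the left adjoints. Tensoring with $\SH$ preserves this colimit. Passing
back to right adjoints gives (2).

\subsection*{Smooth schemes}
Let $X\in\Sm_k$, and let $\Shv(X)$ be the category of Nisnevich sheaves
on smooth $X$-schemes. The category $\Shv_{/X}$ consists of the sheaves
on the larger site of all smooth $k$-schemes over $X$. There is an
adjunction
$$
j\colon\Shv(X)\rightleftarrows\Shv_{/X}:\!\rho ,
$$
in which $\rho$ is restriction and $j$ sends a smooth $X$-scheme to
itself. The functor $j$ preserves finite products and is natural in $X$,
as one sees on representable sheaves. A smooth $X$-scheme has the same
Nisnevich coverings in both sites, so $\rho$ preserves colimits. Hence
the unit $\id\to\rho j$, which is an equivalence on representable
sheaves, is an equivalence. Since $\rho$ also preserves products, it is
$\Shv$-linear. Tensoring with $\SH$, we obtain a fully faithful
symmetric monoidal functor
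$$
\Shv(X)\otimes_{\Shv}\SH\;\to\;\Sp(X)
$$
whose right adjoint preserves colimits.

By \cite{Robalo}, $\SH(X)$ is the initial pointed presentable
commutative $\Shv(X)$-algebra in which $\A^1\to*$ becomes an equivalence
and $(\PP^1,\infty)$ becomes invertible. These conditions refer only to
objects defined over $k$. Therefore
$\Shv(X)\otimes_{\Shv}\SH\simeq\SH(X)$.

Suppose that $E\in\Sp(X)$ is locally constant. Choose a Nisnevich
covering on whose members $E$ is constant, and let
$g_m\colon U_m\to X$ be the terms of its \v Cech nerve. By (2), $E$ is
the colimit of the objects $g_{m\sharp}g_m^*E$. Each of these is a sum
of objects $g_\sharp\one\otimes T$, with $g$ \'etale and $T\in\SH$, and
such objects lie in $\SH(X)$. This proves (3).

\subsection*{$\A^1$-invariance}
The functor in (4) is the canonical functor $\Shv_{/B}\to\Sp(B)$. It
preserves colimits and is $\Shv$-linear. So it inverts the projections
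$\A^1\times U\to U$, where $U$ ranges over the smooth $k$-schemes over
$B$. It therefore factors through the localization $L_B$ of $\Shv_{/B}$
at these maps.

An object $Y\to B$ is $L_B$-local exactly when
$$
Y(U)\;\to\;Y(\A^1\times U)\times_{B(\A^1\times U)}B(U)
$$
is an equivalence for all $U$. As $B$ is a motivic space, this says that
$Y$ is a motivic space. The forgetful functor $\Shv_{/B}\to\Shv$
preserves colimits, so $Y\to L_BY$ is an $\A^1$-equivalence. Hence
$L_BY\simeq LY$, and every $\A^1$-equivalence over $B$ is inverted by
$L_B$. This proves (4). \qed

\begin{thebibliography}{HKK}

\bibitem[AM]{AM} A.~Asok and F.~Morel, Smooth varieties up to
$\A^1$-homotopy and algebraic $h$-cobordisms, {\it Adv. Math.} {\bf 227}
(2011), 1990--2058.

\bibitem[At]{Atiyah} M.~F.~Atiyah, Thom complexes, {\it Proc. London
Math. Soc.} {\bf 11} (1961), 291--310.

\bibitem[Ay]{Ayoub} J.~Ayoub, Les six op\'erations de Grothendieck et le
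formalisme des cycles \'evanescents dans le monde motivique, I, II, {\it
Ast\'erisque} {\bf 314}, {\bf 315} (2007).

\bibitem[Ba]{Bachmann} T.~Bachmann, Some remarks on units in
Grothendieck--Witt rings, {\it J. Algebra} {\bf 499} (2018), 229--271.

\bibitem[BH]{BH} T.~Bachmann and M.~Hoyois, Norms in motivic homotopy
theory, {\it Ast\'erisque} {\bf 425} (2021).

\bibitem[Ca]{Cazanave} C.~Cazanave, Algebraic homotopy classes of
rational functions, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 45}
(2012), 511--534.

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, {\it Triangulated
categories of mixed motives}, Springer, 2019.

\bibitem[Cn]{Cnossen} B.~Cnossen, Twisted ambidexterity in equivariant
homotopy theory, arXiv:2303.00736.

\bibitem[GS]{GS} S.~Gitler and J.~D.~Stasheff, The first exotic class of
$BF$, {\it Topology} {\bf 4} (1965), 257--266.

\bibitem[HKK]{HKK} K.~Hilman, D.~Kirstein and C.~Kremer, Parametrised
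Poincar\'e duality and equivariant fixed points methods,
arXiv:2405.17641.

\bibitem[Ho]{Hoyois} M.~Hoyois, From algebraic cobordism to motivic
cohomology, {\it J. Reine Angew. Math.} {\bf 702} (2015), 173--226.

\bibitem[Hu]{Hu} P.~Hu, On the Picard group of the stable
$\A^1$-homotopy category, {\it Topology} {\bf 44} (2005), 609--640.

\bibitem[K1]{Klein1} J.~R.~Klein, The dualizing spectrum of a
topological group, {\it Math. Ann.} {\bf 319} (2001), 421--456.

\bibitem[K2]{Klein2} J.~R.~Klein, The dualizing spectrum II, {\it
Algebr. Geom. Topol.} {\bf 7} (2007), 109--133.

\bibitem[La]{Land} M.~Land, Reducibility of low-dimensional Poincar\'e
duality spaces, {\it M\"unster J. Math.} {\bf 15} (2022), 47--81.

\bibitem[MW]{MW} L.~Martini and S.~Wolf, Presentable categories internal
to an $\infty$-topos, arXiv:2209.05103.

\bibitem[Mo1]{Morel1} F.~Morel, The stable $\A^1$-connectivity theorems,
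{\it $K$-Theory} {\bf 35} (2005), 1--68.

\bibitem[Mo2]{Morel2} F.~Morel, {\it $\A^1$-algebraic topology over a
field}, Lecture Notes in Math. {\bf 2052}, Springer, 2012.

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, $\A^1$-homotopy theory of
schemes, {\it Publ. Math. IH\'ES} {\bf 90} (1999), 45--143.

\bibitem[Ri]{Riou} J.~Riou, Dualit\'e de Spanier--Whitehead en
g\'eom\'etrie alg\'ebrique, {\it C. R. Math. Acad. Sci. Paris} {\bf 340}
(2005), 431--436.

\bibitem[Ro]{Robalo} M.~Robalo, $K$-theory and the bridge from motives
to noncommutative motives, {\it Adv. Math.} {\bf 269} (2015), 399--550.

\bibitem[Sp]{Spivak} M.~Spivak, Spaces satisfying Poincar\'e duality,
{\it Topology} {\bf 6} (1967), 77--101.

\bibitem[Wa]{Wall} C.~T.~C.~Wall, Poincar\'e complexes: I, {\it Ann. of
Math.} {\bf 86} (1967), 213--245.

\bibitem[We]{Wendt} M.~Wendt, Units in Grothendieck--Witt rings and
$\A^1$-spherical fibrations, preprint, 2013.

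\end{thebibliography}
\end{document}
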